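\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,esint,a4wide,hyperref}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\data}{\mathit{data}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp Calder\'on--Zygmund estimates]{The sharp range of Calder\'on--Zygmund estimates for degenerate parabolic double-phase systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
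We consider the degenerate parabolic double-phase system in a cube with zero initial and lateral data. For $2\le p<q<p+\alpha$ we show that the Calder\'on--Zygmund estimate with exponent $\sigma>1$ holds for all weak solutions if and only if $q\le p+\alpha\frac{p(\sigma-1)+2}{n+2}$. For scalar equations and $\sigma>1+\frac np$ we also reach $q=p+\alpha$. The proof combines a compactness argument with a local estimate in which a power of the solution is treated as part of the datum. Necessity follows from an explicit construction.
\end{abstract}

\maketitle

\section{Introduction}

We study the integrability of the gradient of weak solutions to
\begin{equation}\label{eq}
u_t-\dv(b(z)\mA(z,\na u))=-\dv\mA(z,F),\qquad \mA(z,\xi)=|\xi|^{p-2}\xi+a(z)|\xi|^{q-2}\xi .
\end{equation}
Here $2\le p<q$, the coefficient $a\in C^{\alpha,\alpha/2}$ is non-negative and may vanish, and $b$ is a uniformly positive bounded function of vanishing mean oscillation in space. With $H(z,y)=y^p+a(z)y^q$, the question is for which $\sigma>1$
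\begin{equation}\label{CZ}
H(z,|F|)\in L^\sigma\quad\Longrightarrow\quad H(z,|\na u|)\in L^\sigma .
\end{equation}
W.~Kim \cite{Kim} proved \eqref{CZ} for every $\sigma>1$ under the gap bound
\begin{equation}\label{oldgap}
q\le p+\frac{2\alpha}{n+2},
\end{equation}
locally when $\inf a>0$, and globally for the Dirichlet problem in a cube. To our knowledge, \eqref{oldgap} has remained the widest range in which \eqref{CZ} is known for such coefficients when $\sigma$ is not close to $1$.

We show that the correct gap bound depends on $\sigma$. For the same Dirichlet problem and $q<p+\alpha$, the implication \eqref{CZ} holds for all coefficients and all weak solutions if and only if
\begin{equation}\label{newgap}
q\le p+\alpha\,\frac{p(\sigma-1)+2}{n+2}.
\end{equation}
No boundedness or extra integrability of $u$ is assumed. If $\sigma\ge1+\frac np$, every $q<p+\alpha$ is admissible. If \eqref{oldgap} fails and $q<p+\alpha$, then \eqref{CZ} is true for large $\sigma$ and false for $\sigma$ near $1$. In particular, \eqref{oldgap} is optimal for a statement covering all $\sigma$. For scalar equations with $p\le n$, our results decide \eqref{CZ} for every pair $(q,\sigma)$ except $(p+\alpha,1+\frac np)$. The undecided cases are listed in Remark~\ref{rem:open}.

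Since \eqref{CZ} may fail near $\sigma=1$, our proof uses no higher integrability theorem. We follow the stopping time scheme of \cite{KL,AM}, in the intrinsic cylinders of \cite{KKM,Kim}, with one scaling for both phases as in \cite{KMS}. There are two main differences. First, we run the stopping time only below a radius at which $a$ is almost constant relative to the level under consideration. Cylinders that stop close to this radius are estimated by the Caccioppoli inequality, and this adds a precise power of $|u|$ to the datum. Second, the comparison function is obtained by compactness, in the spirit of \cite{CP,BW}, together with the classical monotonicity argument. No auxiliary boundary value problem has to be solved for the local estimate, so the condition $\inf a>0$ disappears.

For the global estimate we reflect the solution as in \cite{Kim} and bound the additional power of $|u|$ with Moser type test functions. This is the step that produces \eqref{newgap}. In the counterexamples, a fixed flux is forced through thin slabs on which $a$ vanishes.

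The elliptic Calder\'on--Zygmund theory for double-phase problems is due to Colombo and Mingione \cite{CM} and De Filippis and Mingione \cite{DM}. For elliptic gap bounds that improve with the a priori regularity of $u$, see \cite{CM,BCM,Ok}. In the parabolic case, higher integrability with a small exponent under \eqref{oldgap} was proved in \cite{KKM}, and energy estimates in the natural space in \cite{KKS}. Higher integrability was later obtained for bounded solutions with $q\le p+\alpha$ \cite{KO,CGK}, for solutions bounded in $L^s$ with $q\le p+\frac{s\alpha}{n+s}$ \cite{KO,KOS}, and for H\"older continuous solutions \cite{SS,Oh}. These are the closest results beyond \eqref{oldgap}. Several of them allow more general vector fields, but all give only a small gain of integrability. For \eqref{eq}, Corollary~\ref{cor} gives every $\sigma$ under a priori assumptions of these types. Related estimates for $p\le2$, for non-divergence data and for $a=a(t)$ are found in \cite{Kim2}, \cite{AS} and \cite{Oh2}, respectively.

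\section{Notation and main results}

\subsection{Notation}
Let $n\ge2$, $N\ge1$, $2\le p<q<\infty$ and $\alpha\in(0,1]$. For $z=(x,t)$ and $z_0=(x_0,t_0)$ we put $d(z,z_0)=\max\{|x-x_0|,|t-t_0|^{1/2}\}$ and
\[
Q_\rho(z_0)=B_\rho(x_0)\times(t_0-\rho^2,t_0),\quad D_R=(-R,R)^n,\quad I_R=(-R^2,R^2),\quad C_R=D_R\times I_R .
\]
The symbol $\fint$ denotes an average, $v_B(t)=\fint_Bv(x,t)\,dx$, and $\|\cdot\|_\sigma$ is the norm of $L^\sigma(C_R)$. We abbreviate
\[
h=H(z,|\na u|),\qquad f=H(z,|F|).
\]
The relevant exponents are
\[
\theta=\frac{q-p}{\alpha},\qquad \sigma_*=1+\frac{(n+2)\theta-2}{p},\qquad\sigma_0=\max\{1,\sigma_*\}.
\]
Thus \eqref{oldgap} means $\sigma_*\le1$, and \eqref{newgap} means $\sigma\ge\sigma_*$. If $\theta<1$, we also set $\ell=\frac p{1-\theta}$ and $s_*=\frac{n\theta}{1-\theta}$. Then
\begin{equation}\label{exps}
\ell=\frac{p(n+s_*)}n>q,\qquad s_*=2+\ell(\sigma_*-1),\qquad \sigma_*<1+\frac np .
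\end{equation}

\subsection{Main results}
On the cylinder $\Omega\times I$ where \eqref{eq} is posed, we always assume that $f\in L^1$, that $b$ is measurable, and that
\begin{equation}\label{coef}
0<\nu\le b\le L,\qquad 0\le a\le L,\qquad |a(z)-a(w)|\le L\,d(z,w)^\alpha .
\end{equation}
We also assume that
\begin{equation}\label{vmo}
\omega(\rho)=\sup_{x\in\Omega,\,r\le\rho}\ \esssup_{t\in I}\fint_{B_r(x)\cap\Omega}|b(y,t)-b_{B_r(x)\cap\Omega}(t)|\,dy\longrightarrow0\quad\text{as }\rho\to0 .
\end{equation}
This requires no regularity of $b$ in time. It follows from the VMO condition of \cite{Kim} by shrinking the time intervals there. We write $\data=(n,N,p,q,\alpha,\nu,L)$.

\begin{definition}
A map $u\in C(I;L^2(\Omega,\RR^N))\cap L^1(I;W^{1,1}(\Omega,\RR^N))$ with $h\in L^1(\Omega\times I)$ is a \emph{weak solution} if \eqref{eq} holds in the sense of distributions. It \emph{solves the Dirichlet problem in $C_R$} if, in addition, $\Omega\times I=C_R$, $u(t)\in W_0^{1,1}(D_R,\RR^N)$ for a.e.\ $t$, and $u(t)\to0$ in $L^2$ as $t\downarrow-R^2$.
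\end{definition}

We begin with the local estimate. Its constants do not depend on the solution.

\begin{theorem}\label{thm:local}
Let $\sigma\in(1,\infty)$. There exist $c\ge1$ and $\varepsilon_0\in(0,1)$ depending on $\data$ and $\sigma$, and $\rho_0\in(0,1)$ depending also on $\omega$, with the following property. Let $u$ be a weak solution, let $Q_{2\rho}(z_0)\Subset\Omega\times I$ with $\rho\le\rho_0$, and assume one of the following:
\begin{itemize}
\item[(A)] $\theta<1$ and $g=f+|u|^\ell$;
\item[(B)] $\theta<1$, $g=f$, and $\int_{B_{2\rho}(x_0)}|u(x,t)|^{s_*}dx\le\varepsilon_0$ for a.e.\ $t\in(t_0-4\rho^2,t_0)$;
\item[(C)] $\theta\ge1$, $g=f$, and $|u(z)-u(w)|\le\varepsilon_0\,d(z,w)^{1-1/\theta}$ for $z\ne w$ in $Q_{2\rho}(z_0)$.
\end{itemize}
Then
\begin{equation}\label{localest}
\fint_{Q_\rho(z_0)}h^\sigma\,dz\le c\left(1+\fint_{Q_{2\rho}(z_0)}(h+g)\,dz\right)^{\frac{q(\sigma-1)}2}\fint_{Q_{2\rho}(z_0)}h\,dz+c\fint_{Q_{2\rho}(z_0)}g^\sigma\,dz .
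\end{equation}
\end{theorem}

The main result is global.

\begin{theorem}\label{thm:global}
Let $u$ solve the Dirichlet problem in $C_R$, let $\sigma\in(1,\infty)$ and let $f\in L^\sigma(C_R)$.
\begin{itemize}
\item[(i)] If $q<p+\alpha$ and \eqref{newgap} holds, then
\begin{equation}\label{globalest}
\iint_{C_R}H(z,|\na u|)^\sigma\,dz\le c\left(1+\iint_{C_R}H(z,|F|)^\sigma\,dz\right),
\end{equation}
where $c$ depends on $\data,\sigma,R,\omega$ and an upper bound for $\|f\|_{\sigma_0}$.
\item[(ii)] If $u\in L^\infty(I_R;L^s(D_R))$ with $2\le s<\infty$ and $\theta\le\max\{\frac s{n+s},1-\frac{p\sigma}s\}$, then \eqref{globalest} holds with $c$ depending on $\data,\sigma,s,R,\omega$ and upper bounds for $\|f\|_1$ and this norm of $u$.
\item[(iii)] If $N=1$, $q=p+\alpha$ and $\sigma>1+\frac np$, then $H(z,|\na u|)\in L^\sigma(C_R)$.
\end{itemize}
\end{theorem}

\begin{remark}
Under \eqref{oldgap}, part (i) applies to every $\sigma$. It lowers the power $q/2$ in the global estimate of \cite{Kim} to $1$, with a constant that involves $F$ only through $\|f\|_1$. Moreover, if $\theta<1$ and $f\in L^{\sigma_1}$ for some $\sigma_1>\sigma_0$, Lemma~\ref{lem:zero} bounds $u$ in $L^\infty(I_R;L^s)$ for some $s>s_*$. Then (B) holds on all small cylinders, and \eqref{localest} with $g=f$ yields the inequality in the local theorem of \cite{Kim}, without $\inf a>0$ and without \eqref{oldgap}.
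\end{remark}

For solutions without boundary conditions we obtain the following.

\begin{corollary}\label{cor}
Let $u$ be a weak solution, $\sigma\in(1,\infty)$, $f\in L^\sigma_{\rm loc}$ and $s\in[2,\infty)$. Then $h\in L^\sigma_{\rm loc}$ in each of the following cases:
\begin{itemize}
\item[(i)] \eqref{newgap} holds and $q<p+\min\{\alpha,\frac{2p}n\}$;
\item[(ii)] $u\in L^\infty_{\rm loc}(I;L^s_{\rm loc}(\Omega))$ and $q\le p+\frac{s\alpha}{n+s}$;
\item[(iii)] $u\in L^s_{\rm loc}(\Omega\times I)$ and $q\le p+\alpha(1-\frac{p\sigma}s)$, or $u$ is locally bounded and $q<p+\alpha$;
\item[(iv)] $u$ is continuous and $q\le p+\alpha$, or $u\in C^{\gamma,\gamma/2}_{\rm loc}$ with $0<\gamma<1$ and $q<p+\frac\alpha{1-\gamma}$.
\end{itemize}
\end{corollary}

Finally, parts (i) and (ii) of Theorem~\ref{thm:global} together are optimal.

\begin{theorem}\label{thm:sharp}
Let $b\equiv1$, $\sigma\in(1,\infty)$ and $s\in[2,\infty)$.
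\begin{itemize}
\item[(i)] Suppose that
\begin{equation}\label{bad}
\theta>\max\left\{\frac{p(\sigma-1)+2}{n+2},\ \frac s{n+s},\ 1-\frac{p\sigma}s\right\}.
\end{equation}
Then there are $0\le a=a(x)\in C^\alpha$, a datum $F$ and a solution $u\in C(\overline{I_R};L^s(D_R))$ of the Dirichlet problem in $C_R$ such that $f\in L^\sigma(C_R)$ and $h\notin L^\sigma(C_{R/2})$.
\item[(ii)] If $\theta>\max\{1,\frac{p-1}{n-1}\}$, there are $0\le a=a(x)\in C^\alpha$ and a solution of the Dirichlet problem in $C_R$ with $F=0$ and $\na u\notin L^q(C_R)$.
\end{itemize}
\end{theorem}

Part (ii) is a short consequence of the examples of Balci, Diening and Surnachev \cite{BDS}.

\begin{remark}\label{rem:open}
For $s=2$, condition \eqref{bad} is exactly the negation of \eqref{newgap}. Since $p\sigma_*>q$ when $\theta\ge1$, the two parts show that \eqref{CZ} fails for every $\sigma>1$ if $\theta>\max\{1,\frac{p-1}{n-1}\}$. For the Dirichlet problem we leave three cases undecided: $\theta=1$, $N=1$, $\sigma=1+\frac np$; \ $\theta=1$, $N\ge2$, $\sigma\ge1+\frac np$; \ and $1<\theta\le\frac{p-1}{n-1}$, $\sigma\ge\sigma_*$, which occurs only for $p>n$.
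\end{remark}

\section{Comparison estimates}

We will use the Gagliardo--Nirenberg inequality in the following form. If $B$ is a ball or cube of radius $r$, $\beta>0$ and $m=\frac{p(n+\beta)}n$, then
\begin{equation}\label{GN}
\int_B|v|^m\,dx\le c(n,p,\beta)\left(\int_B|v|^\beta dx\right)^{\frac pn}\int_B\left(|\na v|^p+r^{-p}|v|^p\right)dx .
\end{equation}
Values $\beta<1$ are allowed. Indeed, for bounded $v$ write $|v|^m=|v|^{1+m/p'}|v|^{\beta/n}$, and use H\"older's inequality and the $W^{1,1}$ Sobolev inequality for $|v|^{1+m/p'}$. The general case follows by truncation.

\subsection{Energy identity}
We first justify testing with functions of the solution. The use of truncation and mollification in the range $q\le p+\alpha$ is borrowed from the elliptic theory, see \cite{BGS}.

\begin{lemma}\label{lem:chain}
Let $\Omega$ be an open set or a flat torus. Let $u\in C([t_1,t_2];L^2(\Omega,\RR^N))$ satisfy $h\in L^1$ and $u_t=\dv W$, where $|W|\le Y^{p-1}+aY^{q-1}$ for some $Y\ge0$ with $H(z,Y)\in L^1$. If $\theta>1$, assume that $u(\cdot,t)\in C^{1-1/\theta}$ uniformly in $t$. Let $\Theta\in C^2(\RR^N)$ have bounded second derivatives. Let $\eta\in C^1$ have compact support in $\Omega\times[t_1,t_2]$, with $|u||\na\eta|\in L^q$. Then
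\begin{equation}\label{chain}
\int_\Omega\Theta(u)\eta\,dx\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_\Omega W\cdot\na\big(\eta\,D\Theta(u)\big)\,dz=\int_{t_1}^{t_2}\!\!\int_\Omega\Theta(u)\eta_t\,dz .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $D\Theta$ is bounded. Let $(\cdot)_\ep$ denote mollification in $x$ with an even kernel. Since $\pa_tu_\ep=\dv W_\ep$ is a function, the ordinary chain rule gives
\[
\int_\Omega\Theta(u_\ep)\eta\,dx\Big|_{t_1}^{t_2}+\iint W\cdot\na\varphi^\ep\,dz=\iint\Theta(u_\ep)\eta_t\,dz,\qquad\varphi^\ep=\big(\eta\,D\Theta(u_\ep)\big)_\ep .
\]
For small $\ep$ we have the two bounds
\[
|\na\varphi^\ep(x,t)|\le c\fint_{B_{2\ep}(x)}(1+|\na u(y,t)|)\,dy,\qquad|\na\varphi^\ep|\le c\,\ep^{-1/\theta}.
\]
The second follows from the boundedness of $D\Theta$ if $\theta\le1$, and from $|\na u_\ep|\le c\ep^{-1/\theta}$ if $\theta>1$. It says that $\ep^\alpha|\na\varphi^\ep|^{q-p}\le c$. Hence, by \eqref{coef} and Jensen's inequality,
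\[
H(z,|\na\varphi^\ep|)\le c|\na\varphi^\ep|^p+\inf_{B_{2\ep}(x)}a(\cdot,t)\,|\na\varphi^\ep|^q\le c\fint_{B_{2\ep}(x)}(1+h(y,t))\,dy .
\]
The right-hand side converges in $L^1$ near the support of $\eta$. Young's inequality shows that $W\cdot\na\varphi^\ep$ is uniformly integrable. Also $\na\varphi^\ep\to\na(\eta D\Theta(u))$ in $L^p$, so \eqref{chain} follows from Vitali's convergence theorem.

In general, apply this to $\Theta_j=\Theta\,\chi(\cdot/j)$, where $\chi\in C_0^\infty(\RR^N)$ equals $1$ near $0$. Since $|D^i\Theta_j(y)|\le c(1+|y|)^{2-i}$ for $i=0,1,2$, dominated convergence applies as $j\to\infty$.
\end{proof}

\subsection{Comparison in the unit cylinder}
For $a_0\in[0,1)$ and a measurable function $\tilde a\ge0$ on $Q_2=Q_2(0)$, let
\[
\tilde H(z,y)=(1-a_0)y^p+\tilde a(z)y^q,\qquad\tilde\mA(z,\xi)=(1-a_0)|\xi|^{p-2}\xi+\tilde a(z)|\xi|^{q-2}\xi .
\]

\begin{lemma}\label{lem:compact}
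There is $S=S(\data)\ge1$ such that for every $\ep\in(0,\frac12)$ there is $\delta=\delta(\data,\ep)\in(0,\ep]$ with the following property. Let $\nu\le\tilde b\le L$, and let $\tilde u\in C([-4,0];L^2(B_2,\RR^N))$ solve
\[
\tilde u_t=\dv W,\qquad W=\tilde b\,\tilde\mA(z,\na\tilde u)-\tilde\mA(z,\tilde F)\qquad\text{in }Q_2 .
\]
Assume that $\tilde u$ satisfies \eqref{chain} for $\Theta(y)=\frac12|y-u_0|^2$, for all $u_0\in\RR^N$ and all $\eta\in C^1$ with compact support in $B_2\times(-4,0]$. Assume also that $e=\|\tilde a-a_0\|_{L^\infty(Q_2)}\le\delta$ and
\[
\fint_{Q_2}\tilde H(z,|\na\tilde u|)\,dz\le2,\qquad\fint_{Q_2}\Big(\tilde H(z,|\tilde F|)+|\tilde b-\tilde b_{B_2}(t)|+e\,|\tilde u-\tilde u_{B_2}(t)|^q\Big)dz\le4\delta .
\]
Then
\[
\iint_{Q_1\cap\{\tilde H(z,|\na\tilde u|)>S\}}\tilde H(z,|\na\tilde u|)\,dz\le\ep .
\]
\end{lemma}

\begin{proof}
The constant $S$ is specified in Step 4. Suppose that the conclusion fails for some $\ep$ along a sequence $\delta_k\to0$. Denote the corresponding objects by $u_k,F_k,W_k,a_k,b_k,e_k,H_k,\mA_k$. We pass to subsequences without comment. We may assume that $a_k\to a_\infty\in[0,1]$ uniformly, and that $\bar b_k=(b_k)_{B_2}$ converges weakly$^*$ in $L^\infty(-4,0)$ to a function $b_\infty$ with values in $[\nu,L]$. Let $H_\infty,\mA_\infty$ correspond to the constant coefficients $1-a_\infty$ and $a_\infty$. Put $m=q$ if $a_\infty>0$, and $m=p$ if $a_\infty=0$.

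\emph{Step 1: compactness.} The sequence $\na u_k$ is bounded in $L^m$, the sequence $W_k$ is bounded in $L^{q'}$, and $\mA_k(z,F_k)\to0$ in $L^{q'}$. Fix $\phi\in C_0^\infty(B_2)$ with integral $1$. By the equation, after subtracting a constant from $u_k$, the functions $\int u_k(t)\phi\,dx$ are uniformly bounded. Therefore
\begin{equation}\label{means}
\|u_k(t)\|_{L^\beta(B_2)}\le c\,\|u_k(t)-(u_k)_{B_2}(t)\|_{L^\beta(B_2)}+c,\qquad\beta\in\{p,q\}.
\end{equation}
By Poincar\'e's inequality and the Aubin--Lions lemma, $u_k\to v$ in $L^m(Q_2)$. Moreover $\na u_k\rightharpoonup\na v$ in $L^m$, $W_k\rightharpoonup W_\infty$ in $L^{q'}$, and $v_t=\dv W_\infty$.

\emph{Step 2: the lower order term.} We claim that $W_\infty\in L^{m'}$ and that, for smooth $\eta$,
\begin{equation}\label{lower}
\iint_{Q_2}W_k\cdot(u_k\otimes\na\eta)\,dz\longrightarrow\iint_{Q_2}W_\infty\cdot(v\otimes\na\eta)\,dz .
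\end{equation}
This is clear if $m=q$. Let $m=p$, and let $a_k^-$ be the essential infimum of $a_k$. By \eqref{means}, the sequence $(a_k^-)^{1/q}u_k$ is bounded in $L^q(-4,0;W^{1,q}(B_2))$. Its time derivative is bounded in $L^{q'}(-4,0;W^{-1,q'}(B_2))$. It is thus precompact in $L^q$, and its limit is $0$ because $a_k^-\to0$. The hypotheses and \eqref{means} also give $e_k|u_k|^q\to0$ in $L^1$. As $a_k\le a_k^-+2e_k$, we obtain $a_k|u_k|^q\to0$ in $L^1(Q_2)$.

The part of $W_k$ that carries the factor $a_k$ is bounded by
\[
c\,a_k^{1/q}\big(H_k(z,|\na u_k|)+H_k(z,|F_k|)\big)^{1/q'} .
\]
It therefore tends to $0$ in $L^{q'}$, and its product with $|u_k|$ tends to $0$ in $L^1$. The rest of $W_k$ is bounded in $L^{p'}$, so it converges weakly to $W_\infty$ there. This proves the claim.

\emph{Step 3: convergence of the gradients.} Let $\eta=\zeta^2$, where $\zeta$ is smooth, has compact support in $B_2\times(-4,0]$, and equals $1$ on $Q_{3/2}$. Since $v,\na v\in L^m$ and $W_\infty\in L^{m'}$, the standard integration by parts formula shows that $v\in C([-4,0];L^2_{\rm loc}(B_2))$ and that $(v,W_\infty)$ satisfies \eqref{chain} with $\Theta(y)=\frac12|y|^2$. The equations imply $u_k(0)\to v(0)$ in distributions, whence
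\[
\liminf_k\int(\eta|u_k|^2)(x,0)\,dx\ge\int(\eta|v|^2)(x,0)\,dx .
\]
By H\"older's inequality, $\mA_k(z,F_k)\cdot\na u_k\to0$ in $L^1$. Comparing the identities \eqref{chain} for $u_k$ and $v$ and using \eqref{lower}, we find
\begin{equation}\label{limsup}
\limsup_k\iint\eta\,b_kH_k(z,|\na u_k|)\,dz\le\iint\eta\,W_\infty\cdot\na v\,dz .
\end{equation}
Let $E_k=a_k|\na u_k|^q$ if $m=p$, and $E_k=0$ if $m=q$. Then
\[
H_k(z,|\na u_k|)-H_\infty(|\na u_k|)-E_k\to0\ \text{ in }L^1,\qquad b_k\mA_\infty(\na u_k)\rightharpoonup W_\infty\ \text{ in }L^{m'} .
\]
Furthermore,
\[
b_k\na(u_k-v)=(b_k-\bar b_k)\na(u_k-v)+\na\big(\bar b_k(u_k-v)\big)
\]
is bounded in $L^m$ and tends to $0$ in distributions, hence weakly in $L^m$. Together with \eqref{limsup}, these facts give
\[
\limsup_k\iint\eta\,b_k\Big[\big(\mA_\infty(\na u_k)-\mA_\infty(\na v)\big)\cdot\na(u_k-v)+E_k\Big]dz\le0 .
\]
Since $p\ge2$, the first term in brackets is at least $c^{-1}H_\infty(|\na u_k-\na v|)$. Hence $\na u_k\to\na v$ in $L^m(Q_{3/2})$ and
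\begin{equation}\label{strong}
H_k(z,|\na u_k|)\to H_\infty(|\na v|)\quad\text{in }L^1(Q_{3/2}).
\end{equation}
It follows that $v_t=b_\infty(t)\dv\mA_\infty(\na v)$ in $Q_{3/2}$ and $\iint_{Q_{3/2}}H_\infty(|\na v|)\,dz\le2|Q_2|$.

\emph{Step 4: the Lipschitz bound.} The change of variable $t\mapsto\int_0^tb_\infty$ is bi-Lipschitz with constants $\nu,L$ and removes $b_\infty$. The resulting system is generated by $\varphi(y)=\frac{1-a_\infty}py^p+\frac{a_\infty}qy^q$. We have $(p-1)\varphi'\le y\varphi''\le(q-1)\varphi'$, and $\varphi(y)^{n/2}y^{2-n}$ is increasing. Under these conditions, \cite[Theorem 2.2]{DSS} gives
\[
\min\Big\{\sup_{Q_r}\varphi(|\na v|)^{\frac n2}|\na v|^{2-n},\ \sup_{Q_r}|\na v|^2\Big\}\le c(\data)\fint_{Q_{2r}}\big(|\na v|^2+\varphi(|\na v|)\big)\,dz
\]
for all backward cylinders $Q_{2r}$ in the domain. Since $\varphi(y)\ge y^2/q$ for $y\ge1$, a covering yields $H_\infty(|\na v|)\le S/2$ in the original cylinder $Q_1$, with $S=S(\data)$. On the subset of $Q_1$ where $H_k(z,|\na u_k|)>S$, we then have
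\[
H_k(z,|\na u_k|)\le2\big|H_k(z,|\na u_k|)-H_\infty(|\na v|)\big| .
\]
By \eqref{strong}, the conclusion of the lemma holds for large $k$. This is a contradiction.
\end{proof}

\subsection{Comparison in intrinsic cylinders}
Until the end of Section~\ref{sec:local}, we work in $Q_{2\rho}=Q_{2\rho}(z_0)$ under one of (A), (B), (C), and we assume $g\in L^\sigma(Q_{2\rho})$. The next lemma allows us to treat the three cases at once.

\begin{lemma}\label{lem:N}
For every $\kappa\in(0,1)$, if $K$ is large and $\varepsilon_0$ is small in terms of $\data$ and $\kappa$, then every cylinder $P=B_r\times J\subset Q_{2\rho}$ with $|J|\le r^2$ satisfies, for some $u_0\in\RR^N$,
\begin{align}
r^{\alpha-q}\fint_P|u-u_{B_r}(t)|^q\,dz&\le\kappa\fint_P(h+Kg)\,dz,\label{N1}\\
r^{\alpha-q}\fint_P|u-u_0|^q\,dz&\le\kappa\fint_P(h+Kg)\,dz+\kappa\,r^{-p/\theta}.\label{N2}
\end{align}
In particular, $u\in L^q(Q_{2\rho})$.
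\end{lemma}

\begin{proof}
Let $\theta<1$. Then $\frac{q-\alpha}p+\frac\alpha\ell=1$ and $\frac{\theta(q-\alpha)}p+\frac q\ell=1$. Two applications of Young's inequality give, for $y\ge0$ and $\kappa'>0$,
\begin{equation}\label{young}
r^{\alpha-q}y^q\le\kappa'\min\{(y/r)^p,\,r^{-p/\theta}\}+c(\kappa')\,y^\ell .
\end{equation}
In case (A), both claims follow from \eqref{young} and Poincar\'e's inequality, with $u_0=0$.

In case (B), fix $t$. By Chebyshev's and Poincar\'e's inequalities, $u(\cdot,t)$ takes a value $\bar u$ such that
\[
|\bar u|^{s_*}\le3\fint_{B_r}|u|^{s_*}dx,\qquad\fint_{B_r}|u-\bar u|^p\,dx\le c\,r^p\fint_{B_r}|\na u|^p\,dx .
\]
From \eqref{GN} with $\beta=s_*$, and from $n\ell/s_*=p/\theta$, we get
\[
\fint_{B_r}|u-\bar u|^\ell\,dx\le c\,\varepsilon_0^{p/n}\fint_{B_r}|\na u|^p\,dx,\qquad|\bar u|^\ell\le c\,\varepsilon_0^{\ell/s_*}r^{-p/\theta}.
\]
The first bound remains true with $u_{B_r}(t)$ in place of $\bar u$. Now \eqref{young} gives both claims with $u_0=0$, if we choose first $\kappa'$ and then $\varepsilon_0$ small.

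In case (C), let $u_0$ be any value of $u$ in $P$. Both $y=|u-u_0|$ and $y=|u-u_{B_r}(t)|$ are at most $2\varepsilon_0r^{1-1/\theta}$. Hence
\[
r^{\alpha-q}y^q\le(2\varepsilon_0)^{q-p}(y/r)^p\le(2\varepsilon_0)^qr^{-p/\theta},
\]
and the claims follow again from Poincar\'e's inequality.
\end{proof}

Fix $\ep\in(0,\frac12)$, and let $S$ and $\delta$ be as in Lemma~\ref{lem:compact}. Choose $\rho_0$ with $\omega(2\rho_0)\le\delta$. For a level $\La\ge1+L$ and $w=(x_w,t_w)\in Q_{2\rho}$, define $\la_w\ge1$, $\tau_w\le1$ and $R_w>0$ by
\begin{equation}\label{geom}
H(w,\la_w)=\La,\qquad\tau_w=\frac{\la_w^2}\La,\qquad L(20R_w)^\alpha\la_w^q=\delta\La .
\end{equation}
The intrinsic cylinders are
\[
G_r(w)=B_r(x_w)\times(t_w-\tau_wr^2,\,t_w+\tau_wr^2)\subset\{d(\cdot,w)<r\}.
\]
We extend $h$ and $g$ by zero outside $Q_{2\rho}$ and put $\Phi=h+Kg$.

\begin{proposition}\label{prop}
There are $K\ge1/\delta$ and $\varepsilon_0$ depending on $\data$ and $\ep$, and $c=c(\data)$, such that the following holds whenever $r\le R_w$ and $G_{20r}(w)\cap\{t<t_0\}\subset Q_{2\rho}$.
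\begin{itemize}
\item[(i)] If $\fint_{G_{20r}(w)}\Phi\,dz\le\La$, then
\[
\iint_{G_{5r}(w)\cap\{h>S\La\}}h\,dz\le c\,\ep\La|G_r(w)|.
\]
\item[(ii)] If $20r\ge R_w$, then
\[
\iint_{G_{5r}(w)}h\,dz\le c\,\ep\La|G_r(w)|+c\,\ep\iint_{G_{20r}(w)}\Phi\,dz .
\]
\end{itemize}
\end{proposition}

\begin{proof}
We take $K\ge1/\delta$ and $\varepsilon_0$ from Lemma~\ref{lem:N}, with $\kappa=\kappa(\data,\ep)$ fixed below. Write $\la=\la_w$, $\tau=\tau_w$, $t_1=\min\{t_0,t_w+25\tau r^2\}$ and
\[
\Psi(y,s)=(x_w+10ry,\ t_1+100\tau r^2s),\qquad P=\Psi(Q_2).
\]
Then
\[
G_{5r}(w)\cap\{t<t_0\}\subset\Psi(Q_1),\qquad P\subset G_{20r}(w)\cap Q_{2\rho},\qquad|P|=\tfrac12|G_{20r}(w)| .
\]
Set
\[
\tilde u=\frac{u\circ\Psi}{10r\la},\quad\tilde F=\frac{F\circ\Psi}\la,\quad\tilde b=b\circ\Psi,\quad\tilde a=\frac{\la^q}\La\,a\circ\Psi,\quad a_0=\frac{\la^q}\La\,a(w).
\]
Since $1-a_0=\la^p/\La$, the map $\tilde u$ solves the system in Lemma~\ref{lem:compact}, with $\La\tilde H(z,|\na\tilde u|)=h\circ\Psi$ and $\La\tilde H(z,|\tilde F|)=f\circ\Psi$. It satisfies the required energy identities by Lemma~\ref{lem:chain}, because $u\in L^q(Q_{2\rho})$. By \eqref{geom},
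\[
e=\|\tilde a-a_0\|_{L^\infty(Q_2)}\le L(20r)^\alpha\la^q/\La\le\delta .
\]

(i) We have $\fint_P\Phi\,dz\le2\La$. So the averages over $Q_2$ of $\tilde H(z,|\na\tilde u|)$, $\tilde H(z,|\tilde F|)$ and $|\tilde b-\tilde b_{B_2}(t)|$ are at most $2$, $2\delta$ and $\delta$, respectively. By \eqref{N1},
\[
e\fint_{Q_2}|\tilde u-\tilde u_{B_2}(t)|^q\,dz\le\frac{2^qL}\La(20r)^{\alpha-q}\fint_P|u-u_{B_{20r}(x_w)}(t)|^q\,dz\le2^{q+1}L\kappa\le\delta
\]
for small $\kappa$. Lemma~\ref{lem:compact} now gives the claim.

(ii) Since $20r\ge R_w$, we have $(20r)^\alpha\la^q\ge\frac{\delta\La}{20L}\ge\frac{\delta\la^p}{20L}$. In particular, $(20r)^{-p/\theta}\le c(\delta)\la^p\le c(\delta)\La$. Put $A=\La^{-1}\fint_P\Phi\,dz$ and $\tilde u_0=u_0/(10r\la)$. Then \eqref{N2} gives
\[
\fint_{Q_2}|\tilde u-\tilde u_0|^q\,dz\le\frac{2^q\kappa}{(20r)^\alpha\la^q}\Big(\La A+(20r)^{-p/\theta}\Big)\le c(\delta)\,\kappa\,(1+A).
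\]
Use \eqref{chain} with $\Theta(y)=\frac12|y-\tilde u_0|^2$ and $\eta=\zeta^q$, where $\zeta$ is a cut-off function equal to $1$ on $Q_1$. With Young's inequality, this gives the Caccioppoli inequality
\[
\fint_{Q_1}\tilde H(z,|\na\tilde u|)\,dz\le c\fint_{Q_2}\Big(|\tilde u-\tilde u_0|^2+\tilde H(z,|\tilde u-\tilde u_0|)+\tilde H(z,|\tilde F|)\Big)dz .
\]
As $q>p\ge2$ and $\tilde a\le2$, we have $y^2+\tilde H(z,y)\le\ep+c(\ep)y^q$. The right-hand side is thus at most
\[
c\,\ep+c(\ep,\delta)\,\kappa\,(1+A)+c\,\delta A .
\]
For small $\kappa$ this is at most $c\,\ep(1+A)$, with $c=c(\data)$. Scaling back proves (ii).
\end{proof}

\section{The proof of Theorem~\ref{thm:local}}\label{sec:local}

\subsection{Stopping time argument}
Let $\rho\le r_1<r_2\le2\rho$, write $Q_{r_i}=Q_{r_i}(z_0)$, and put
\[
\la_1^2=\left(\frac{40\rho}{r_2-r_1}\right)^{n+2}\left(1+\fint_{Q_{2\rho}}\Phi\,dz\right),\qquad\La_1=(1+L)\la_1^q .
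\]
Fix $\La\ge\La_1$. Then $\la_w\ge\la_1$ for all $w$. For $r\ge\frac{r_2-r_1}{20}$ it follows that
\begin{equation}\label{large}
\fint_{G_r(w)}\Phi\,dz\le\frac\La{2\la_w^2}\left(\frac{2\rho}r\right)^{n+2}\fint_{Q_{2\rho}}\Phi\,dz<\La .
\end{equation}
Let $E$ be the set of those $w\in Q_{r_1}$ with $h(w)>\La$ that are Lebesgue points of $h$ for the metric $d$. The shape of $G_r(w)$ does not depend on $r$, so the average of $h$ over $G_r(w)$ tends to $h(w)$ as $r\to0$. We may therefore define
\[
\rho_w=\max\Big\{r\in(0,R_w]:\ \fint_{G_r(w)}\Phi\,dz\ge\La\Big\},\qquad w\in E .
\]
Write $G_w=G_{\rho_w}(w)$ and $kG_w=G_{k\rho_w}(w)$. By \eqref{large}, $20\rho_w<r_2-r_1$, so $20G_w\cap\{t<t_0\}\subset Q_{r_2}$. The definition of $\rho_w$ also gives
\begin{equation}\label{measure}
\La|G_w|\le2\iint_{G_w\cap\{\Phi>\La/2\}}\Phi\,dz .
\end{equation}
Call $w$ \emph{critical} if $20\rho_w>R_w$. With $r=\rho_w$, part (ii) of Proposition~\ref{prop} applies at critical points. By the maximality of $\rho_w$, part (i) applies at all other points of $E$.

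\subsection{Vitali type covering argument}

\begin{lemma}\label{lem:slow}
If $z,w\in Q_{2\rho}$ and $d(z,w)\le20R_w$, then $\frac12\le\tau_z/\tau_w\le2$ and $c^{-1}\le R_z/R_w\le c$, with $c=c(q,\alpha)$.
\end{lemma}

\begin{proof}
By \eqref{geom}, $|H(z,\la_w)-\La|\le\delta\La\le\La/2$. The function $y\mapsto H(z,y)/y^2$ is non-decreasing and $H(z,\la_z)=\La$. Hence $\frac12\le\la_z^2/\la_w^2\le2$, and \eqref{geom} gives both claims.
\end{proof}

Sort the cylinders $G_w$, $w\in E$, into dyadic classes according to $\rho_w$. Starting from the largest class, select in each class a maximal family of cylinders that are disjoint from each other and from those already selected. This yields a countable set $\mathcal W\subset E$ of centers with the following property: for each $z\in E$ there is $w\in\mathcal W$ with $G_z\cap G_w\ne\emptyset$ and $\rho_z\le2\rho_w$. Then $d(z,w)\le3\rho_w\le3R_w$. Lemma~\ref{lem:slow} gives $|t_z-t_w|\le\tau_z\rho_z^2+\tau_w\rho_w^2\le9\tau_w\rho_w^2$. Thus
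\[
E\subset\bigcup_{w\in\mathcal W}5G_w .
\]

Moreover, the cylinders $20G_w$ with critical $w\in\mathcal W$ have bounded overlap in $Q_{2\rho}$. Indeed, suppose that such a cylinder contains $z\in Q_{2\rho}$. Since $R_w/20<\rho_w\le R_w$, Lemma~\ref{lem:slow} shows that $\tau_w$ and $\rho_w$ are comparable to $\tau_z$ and $R_z$. Hence $G_w\subset G_{cR_z}(z)$ and $|G_{R_z}(z)|\le c|G_w|$. The $G_w$ are disjoint, so there are at most $c(n,q,\alpha)$ of them.

\subsection{Final proof of the gradient estimate}
We sum the estimates of Proposition~\ref{prop} over $\mathcal W$. At critical points we use
\[
\iint_{20G_w}\Phi\,dz\le20^{n+2}\La|G_w|+\iint_{20G_w\cap\{\Phi>\La/2\}}\Phi\,dz
\]
and the bounded overlap. Together with \eqref{measure}, this gives
\begin{align*}
\iint_{Q_{r_1}\cap\{h>S\La\}}h\,dz&\le c\,\ep\iint_{Q_{r_2}\cap\{\Phi>\La/2\}}\Phi\,dz\\
&\le c_1\ep\iint_{Q_{r_2}\cap\{h>\La/4\}}h\,dz+c_1\ep\iint_{Q_{r_2}\cap\{Kg>\La/4\}}Kg\,dz,
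\end{align*}
where $c_1=c_1(\data)$. Since neither $S$ nor $c_1$ depends on $\ep$, we can choose $\ep$ with $c_1\ep(4S)^{\sigma-1}\le\frac12$. This fixes $\delta$, $K$, $\varepsilon_0$ and $\rho_0$.

Let $h_k=\min\{h,k\}$ and $X(r)=\iint_{Q_r(z_0)}h\,h_k^{\sigma-1}dz<\infty$. Multiply the last inequality by $(\sigma-1)S^{\sigma-1}\La^{\sigma-2}$ and integrate over $\La_1<\La<k/S$. Fubini's theorem yields
\[
X(r_1)\le\frac12X(r_2)+(S\La_1)^{\sigma-1}\iint_{Q_{2\rho}}h\,dz+K^\sigma\iint_{Q_{2\rho}}g^\sigma\,dz .
\]
If $k\le S\La_1$, this inequality is trivial. The quantity $\La_1$ is a constant multiple of a negative power of $r_2-r_1$. Hence the iteration lemma \cite[Lemma 6.1]{Giusti} absorbs $\frac12X(r_2)$. Letting $k\to\infty$ gives \eqref{localest}. \qed

\section{The proof of Theorem~\ref{thm:global}}

\subsection{Extension across the boundary}
We use the reflection argument of \cite{Kim}. Let $\pi:\RR^n\to\overline{D_R}$ be the folding map obtained by repeated reflection in the faces of $D_R$. It is $1$-Lipschitz and $4R$-periodic, and $D\pi$ is a.e.\ a diagonal matrix with entries $\pm1$. Extend $u,F,a,b$ to $\RR^n\times I_R$ by
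\[
(\det D\pi)\,u\circ\pi,\qquad(\det D\pi)(F\circ\pi)D\pi,\qquad a\circ\pi,\qquad b\circ\pi .
\]
The extensions satisfy \eqref{eq}. Indeed, testing them with $\varphi$ amounts to testing in $C_R$ with the alternating sum of the reflections of $\varphi$. This sum is smooth and vanishes on $\pa D_R$, so it is admissible for a flux in $L^1$. For $t\le-R^2$ we put $u=0$, $F=0$, $b=\nu$ and $a(x,t)=a(x,-R^2)$. By the initial condition, $u$ is then a weak solution on $\mathbb T\times(-\infty,R^2)$, where $\mathbb T=\RR^n/4R\mathbb Z^n$.

Condition \eqref{coef} is preserved. For $x\in\overline{D_R}$ and $r<R$, the map $\pi$ sends $B_r(x)$ into $B_r(x)\cap\overline{D_R}$ and is at most $2^n$ to one there. So \eqref{vmo} is also preserved, up to a factor $c(n)$.

For any $T<R^2$, we can cover $D_R\times(-R^2,T)$ by cylinders $Q_\rho(z_0)$ with $t_0\le T$, whose number depends only on $n,R,\rho$. Thus Theorem~\ref{thm:local}, applied to the extension, gives estimates on all of $C_R$.

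\subsection{The case $q<p+\alpha$}
By case (A) of Theorem~\ref{thm:local}, it remains to estimate $|u|^\ell$. Let $\gamma\ge0$ and $k\ge1$, and put
\[
\psi_k(y)=\frac{ky}{k+y},\qquad U_k=\psi_k(|u|),\qquad\Theta(u)=\int_0^{|u|}\psi_k(y)^\gamma y\,dy .
\]
Then $U_k\le k$ and $U_k\uparrow|u|$. From $0\le y\psi_k'\le\psi_k\le y$ we obtain
\[
\frac{U_k^{\gamma+2}}{\gamma+2}\le\Theta(u)\le U_k^\gamma|u|^2,\qquad D\Theta(u)=U_k^\gamma u,\qquad U_k^\gamma\,{\rm Id}\le D^2\Theta(u)\le(1+\gamma)U_k^\gamma\,{\rm Id}.
\]
Since $\mA(z,\xi)$ is a non-negative multiple of $\xi$, it follows that $\mA(z,\na u)\cdot\na(D\Theta(u))\ge U_k^\gamma h$. Let $0\le\zeta\le1$ be a cut-off function such that $\zeta u=0$ at the initial time and $|u||\na\zeta|\in L^q$. Lemma~\ref{lem:chain} with $\eta=\zeta^q$ and Young's inequality give
\begin{equation}\label{moser}
\sup_t\int U_k^{\gamma+2}\zeta^q\,dx+\iint U_k^\gamma h\,\zeta^q\,dz\le c\iint U_k^\gamma\Big(f\zeta^q+H(z,|u||\na\zeta|)+|u|^2|\zeta_t|\Big)dz,
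\end{equation}
with $c=c(\data,\gamma)$. For $s>0$, inequality \eqref{GN} with $v=U_k^{(\gamma+p)/p}$ and $\beta=\frac{ps}{\gamma+p}$ gives
\begin{equation}\label{embed}
\iint_{B\times J}U_k^{\gamma+\frac{p(n+s)}n}dz\le c\left(\sup_{t\in J}\int_BU_k^s\,dx\right)^{\frac pn}\iint_{B\times J}U_k^\gamma\big(|\na u|^p+r^{-p}|u|^p\big)\,dz .
\end{equation}
If $u$ vanishes on $\pa B$, the term $r^{-p}|u|^p$ may be omitted, by Poincar\'e's inequality for $v$.

\begin{lemma}\label{lem:zero}
Let $\theta<1$, let $u$ solve the Dirichlet problem in $C_R$, and let $M=\sup_t\int_{D_R}|u|^{s_*}dx$. Then $\|h\|_1\le c\|f\|_1$, and for every $\sigma\ge1$,
\begin{equation}\label{zero}
\big\||u|^\ell\big\|_\sigma\le cM^{\frac pn}\|f\|_\sigma,\qquad\sup_t\int_{D_R}|u|^{2+\ell(\sigma-1)}dx\le cM^{\frac{p(\sigma-1)}n}\|f\|_\sigma^\sigma,
\end{equation}
with $c=c(\data,\sigma)$. Moreover, $M$ is bounded in terms of $\data$, $R$ and $\|f\|_{\sigma_0}$.
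\end{lemma}

\begin{proof}
Use \eqref{moser} on the torus, with $\zeta=1$ and $\gamma=\ell(\sigma-1)$. By symmetry and H\"older's inequality,
\begin{equation}\label{zero1}
\sup_t\int_{D_R}U_k^{\gamma+2}dx+\iint_{C_R}U_k^\gamma h\,dz\le c\,\|U_k^\ell\|_\sigma^{\sigma-1}\|f\|_\sigma .
\end{equation}
The case $\sigma=1$ gives the bound for $\|h\|_1$. Let $M_k=\sup_t\int_{D_R}U_k^{s_*}dx<\infty$. By \eqref{exps}, \eqref{embed} with $s=s_*$, and \eqref{zero1},
\[
\|U_k^\ell\|_\sigma^\sigma\le cM_k^{p/n}\|U_k^\ell\|_\sigma^{\sigma-1}\|f\|_\sigma .
\]
Since $U_k$ is bounded, this and \eqref{zero1} give \eqref{zero} with $U_k,M_k$ in place of $|u|,M$. Now let $k\to\infty$.

If $\sigma_*\le1$, then $s_*\le2$, and the bound for $M$ follows from \eqref{zero1} with $\sigma=1$. If $\sigma_*>1$, take $\sigma=\sigma_*$ in the truncated form of the second inequality in \eqref{zero}. By \eqref{exps}, it reads
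\[
M_k\le c\,M_k^{\frac{p(\sigma_*-1)}n}\|f\|_{\sigma_*}^{\sigma_*},\qquad\frac{p(\sigma_*-1)}n<1 .
\]
Hence $M_k$ is bounded independently of $k$.
\end{proof}

We can now prove parts (i) and (ii). In (i) we have $\sigma\ge\sigma_0$, so $M$ is controlled. Thus $g=f+|u|^\ell$ satisfies $\|h+g\|_1\le c\|f\|_1$ and $\|g\|_\sigma\le c\|f\|_\sigma$. Case (A) of Theorem~\ref{thm:local} gives \eqref{globalest}. In (ii), if $\theta\le\frac s{n+s}$, then $s_*\le s$, so $M$ is controlled by assumption and the same argument applies. If $\theta\le1-\frac{p\sigma}s$, then $\ell\sigma\le s$, and case (A) applies directly.

\subsection{The case $q=p+\alpha$}
Let $N=1$, $\theta=1$ and $\sigma>1+\frac np$. By case (C) of Theorem~\ref{thm:local}, it suffices to show that the extension of $u$ is uniformly continuous. In the next lemma, $I_R$ may be replaced by any bounded interval.

\begin{lemma}\label{lem:stab}
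Let $u_1,u_2$ solve the Dirichlet problem in $C_R$ with the same $a,b$ and with data $F_1,F_2$. If $|\mA(z,F_1)-\mA(z,F_2)|\le Y^{p-1}+aY^{q-1}$, then
\[
\|u_1-u_2\|_\infty\le c(\data,\sigma,R)\,\|H(z,Y)\|_\sigma^\beta,\qquad\beta=\frac{n+p}{p(n+2)} .
\]
\end{lemma}

\begin{proof}
For $k\ge0$, let $v_k=(|u_1-u_2|-k)_+$ and $A_k=C_R\cap\{v_k>0\}$. Apply Lemma~\ref{lem:chain} to $u_1-u_2$ on the torus, with $\eta=1$ and with even functions $\Theta_j$ such that $\Theta_j(0)=0$ and $0\le\Theta_j''\uparrow\chi_{\{|y|>k\}}$. The monotonicity of $\mA$ and Young's inequality give
\[
\sup_t\int_{D_R}v_k^2\,dx+\iint_{C_R}|\na v_k|^p\,dz\le c\iint_{A_k}H(z,Y)\,dz\le c\,\|H(z,Y)\|_\sigma|A_k|^{1/\sigma'} .
\]
By \eqref{GN}, for $k'>k$,
\[
(k'-k)^{\frac{p(n+2)}n}|A_{k'}|\le c\big(\|H(z,Y)\|_\sigma|A_k|^{1/\sigma'}\big)^{1+\frac pn} .
\]
Since $1+\frac pn>\sigma'$, the claim follows by the usual De Giorgi iteration.
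\end{proof}

We use the following result of Kim, Moring and S\"arki\"o \cite[Theorem 1.1]{KMS}. If $N=1$, $q\le p+\alpha$ and $F=0$, then a bounded weak solution with gradient in $L^q$ is locally H\"older continuous. Its modulus of continuity on a compact set is controlled by $\data$, a bound for its supremum, and the distance to the parabolic boundary.

Fix $j\ge1$ and let $F_j=F\chi_{\{|F|\le j\}}$. For $t\ge R^2$, put $F_j=0$, $b=\nu$ and $a(x,t)=a(x,R^2)$. For $\ep\in(0,1)$, let $v^\ep$ solve the Dirichlet problem in $D_R\times(-R^2,2R^2)$ with coefficient $a+\ep$ and datum $F_j$. This problem has standard $q$-growth, so $v^\ep$ exists by the theory of monotone operators, and $\na v^\ep\in L^q$. Comparing with $0$ in Lemma~\ref{lem:stab}, we see that $|v^\ep|\le c(j)$.

For $w\in\overline{C_R}$ and $r<R$, let $v^{\ep,r}$ solve the same problem with $F_j$ replaced by $0$ on $\{d(\cdot,w)<r\}$. Lemma~\ref{lem:stab} gives
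\[
|v^\ep-v^{\ep,r}|\le c(j)\,r^{(n+2)\beta/\sigma}.
\]
The extension of $v^{\ep,r}$ solves the homogeneous equation in $\{d(\cdot,w)<r\}$. By \cite{KMS}, it has a modulus of continuity in $\{d(\cdot,w)<r/2\}$ that is independent of $\ep$ and $w$. As $r$ is arbitrary, the extensions of the $v^\ep$ are uniformly equicontinuous for $t\le R^2$. Case (C) of Theorem~\ref{thm:local} therefore applies to them with any exponent, on cylinders whose radius does not depend on $\ep$. Together with the energy estimate, it shows that $\na v^\ep$ is bounded in $L^m(C_R)$ for every $m<\infty$. Hence
\[
E^\ep=\ep\big(|F_j|^{q-2}F_j-b|\na v^\ep|^{q-2}\na v^\ep\big)\longrightarrow0\quad\text{in }L^m(C_R)\text{ for every }m<\infty .
\]
The map $\mA(z,\cdot)$ is invertible. So $v^\ep$ also solves the problem with the original coefficient $a$ and the datum $F^\ep$ defined by $\mA(z,F^\ep)=\mA(z,F_j)+E^\ep$. Lemma~\ref{lem:stab} with $Y=|F-F_j|+|E^\ep|^{1/(p-1)}$ yields
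\[
\limsup_{\ep\to0}\|u-v^\ep\|_\infty\le c\,\|f\chi_{\{|F|>j\}}\|_\sigma^\beta .
\]
The right-hand side tends to $0$ as $j\to\infty$. Thus the extension of $u$ is a uniform limit of uniformly continuous functions, and (iii) follows. \qed

\section{Proof of Corollary~\ref{cor}}

In (iii) we have $u\in L^{\ell\sigma}_{\rm loc}$, so case (A) applies. In (iv), we use (iii) if $\theta<1$, and case (C) on small cylinders if $\theta\ge1$.

For (i) and (ii) we localize Lemma~\ref{lem:zero}. Let $\gamma\ge0$, $s_1>0$ and $\sigma_1\in(1,\sigma]$, and suppose that
\begin{equation}\label{boot}
u\in L^{\gamma+q}_{\rm loc},\qquad\gamma\le(\sigma_1-1)\frac{p(n+s_1)}n .
\end{equation}
Put $m=\gamma+\frac{p(n+s_1)}n$, so that $\gamma\sigma_1'\le m$. Fix $Q_{2\rho}\Subset\Omega\times I$ with $\rho\le1$, and let $X(r)=1+\iint_{Q_r}U_k^m\,dz$. For $\rho\le r_1<r_2\le2\rho$, put
\[
Z=X(r_2)^{1/\sigma_1'}+(r_2-r_1)^{-q}.
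\]
Then \eqref{moser}, \eqref{embed} and H\"older's inequality give
\begin{equation}\label{boot2}
\sup_t\int_{B_{r_1}}U_k^{\gamma+2}dx\le CZ,\qquad X(r_1)\le1+CZ\left(\sup_t\int_{B_{r_1}}U_k^{s_1}dx\right)^{\frac pn}.
\end{equation}
The suprema are taken over the time interval of $Q_{r_1}$. The constant $C$ may depend on $u$, $f$ and $\rho$, but not on $k,r_1,r_2$.

\emph{Proof of (ii).} Here $s_*\le s$. Take $s_1=s_*$ and $\sigma_1=\sigma$. The last factor in \eqref{boot2} is bounded. Young's inequality and the iteration lemma then bound $X(\rho)$ independently of $k$. Thus, for $0\le\gamma\le\ell(\sigma-1)$,
\[
u\in L^{\gamma+q}_{\rm loc}\quad\Longrightarrow\quad u\in L^{\gamma+\ell}_{\rm loc}.
\]
By \eqref{GN}, $u\in L^\ell_{\rm loc}$. Since $\ell>q$, finitely many steps lead to $u\in L^{\ell\sigma}_{\rm loc}$, and case (A) applies.

\emph{Proof of (i).} If $\sigma_*\le1$, this is (ii) with $s=2$. Otherwise take $\sigma_1=\sigma_*$ and $s_1=\gamma+2$. The inequality in \eqref{boot} is affine in $\gamma$. It holds at $\gamma=0$, and by \eqref{exps} it is an equality at $\gamma=s_*-2$. So it holds for $0\le\gamma\le s_*-2$. Now \eqref{boot2} gives $X(r_1)\le1+CZ^{1+p/n}$, and $1+\frac pn<\sigma_*'$ by \eqref{exps}. We can absorb as before and obtain
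\[
u\in L^{\gamma+q}_{\rm loc}\quad\Longrightarrow\quad u\in L^{\gamma+\frac{p(n+2)}n}_{\rm loc}\cap L^\infty_{\rm loc}(I;L^{\gamma+2}_{\rm loc}(\Omega)).
\]
By \eqref{GN}, $u\in L^{p(n+2)/n}_{\rm loc}$, and $\frac{p(n+2)}n>q$ by assumption. After finitely many steps we reach $\gamma=s_*-2$. Then (ii) applies with $s=s_*$. \qed

\section{The proof of Theorem~\ref{thm:sharp}}

It is enough to treat $N=1$, since further components can be set to zero.

\subsection{A single slab}
Write $y=(y_1,y')\in\RR^n$. Fix $\chi\in C_0^\infty(-1,1)$ with $\chi=1$ on $[-\frac12,\frac12]$. Fix also a non-zero function $\phi=\phi(y',t)\in C_0^\infty((-1,1)^n)$ that is odd in $t$. Then
\[
\psi(y',t)=\int_{-1}^t(|\phi|^{p-2}\phi)(y',t')\,dt'
\]
is $C^1$ and compactly supported in $(-1,1)^n$. For $\ep\in(0,\frac14)$, let
\[
\Gamma(y_1)=\int_0^{y_1}\max\{-1,\min\{1,y/\ep\}\}\,dy,\qquad Z=\chi(y_1)\big(\Gamma(y_1)\phi+\psi\big),\qquad\tilde u=\pa_{y_1}Z .
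\]
The function $\tilde u$ is Lipschitz and is supported in $(-1,1)^{n+1}$. Choose a Lipschitz function $\tilde a:\RR^n\to[0,1]$ supported in $(-2,2)^n$, with $\tilde a=0$ for $|y_1|\le\ep$ and $\tilde a=1$ on $[-1,1]^n\cap\{|y_1|\ge\ep+\ep^\sigma\}$. With $\mu=\ep^{p-1}$, put
\[
\tilde\mA(y,\xi)=\mu|\xi|^{p-2}\xi+\tilde a(y)|\xi|^{q-2}\xi,\qquad\tilde H(y,|\xi|)=\tilde\mA(y,\xi)\cdot\xi .
\]
Define $\tilde F$ by $\tilde\mA(y,\tilde F)=\tilde\mA(y,\na\tilde u)-Z_te_1$. Then $\tilde u_t=\dv(\tilde\mA(y,\na\tilde u)-\tilde\mA(y,\tilde F))$. We claim that, with $c$ independent of $\ep$,
\begin{equation}\label{block}
\iint\tilde H(y,|\tilde F|)^\sigma\,dy\,dt\le c,\qquad\iint\tilde H(y,|\na\tilde u|)^\sigma\,dy\,dt\ge c^{-1}\ep^{1-\sigma}.
\end{equation}

In the slab $\{|y_1|<\ep\}$ we have $\tilde u=y_1\phi/\ep$. Thus $\tilde H(y,|\na\tilde u|)\ge|\phi|^p/\ep$ there, which gives the second bound. In the slab, both $\tilde\mA(y,\na\tilde u)$ and $Z_te_1$ equal $|\phi|^{p-2}\phi\,e_1+O(\ep)$, so $|\tilde\mA(y,\tilde F)|\le c\ep$. Outside the slab, $|\na\tilde u|+|Z_t|\le c$, so $|\tilde\mA(y,\tilde F)|\le c$. In particular, $|\tilde F|\le c/\ep$ everywhere, and $|\tilde F|\le c$ where $\tilde a=1$. Hence $\tilde H(y,|\tilde F|)\le c$ except in the layer $\{\ep\le|y_1|\le\ep+\ep^\sigma\}$, where it is at most $c/\ep$. This proves the first bound.

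\subsection{Scaling and superposition}
Choose $\vartheta<\theta$ larger than the right-hand side of \eqref{bad}. Then $\vartheta>0$, and there is $\beta$ with
\begin{equation}\label{beta}
\max\{0,\ s(1-\vartheta),\ p(\sigma-1)+2-2\vartheta\}<\beta<\min\{n\vartheta,\ p\sigma\}.
\end{equation}
Indeed, three of the six inequalities between the two sides are the three lower bounds on $\vartheta$. The other three follow from $\vartheta>0$ and $p\ge2$.

Take disjoint open cubes $\mathcal D_j\subset D_{R/2}$, $j\ge1$. Fix $j$ and let $\ep=2^{-j-2}$. For large $\la$, set
\[
r=\la^{-\vartheta},\qquad\tau=\mu\la^{2-p}r^2,\qquad m_1=\big\lceil\la^{-\beta}r^{-n}\big\rceil,\qquad m_2=\big\lceil\mu^\sigma\ep^{\sigma-1}\la^{\beta-p\sigma}\tau^{-1}\big\rceil .
\]
By \eqref{beta}, as $\la\to\infty$ we have $m_1,m_2\to\infty$, while $m_1r^n\to0$ and $m_2\tau\to0$. For large $\la$ we can therefore place $m_1$ disjoint cubes of side $4r$ in $\mathcal D_j$, with centers $x_i$. We can also place $m_2$ disjoint intervals of length $2\tau$ in $I_{R/2}$, with centers $t_l$. Define
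\[
a_j=\frac{\la^{p-q}}\mu\sum_i\tilde a\Big(\frac{x-x_i}r\Big),\qquad(u_j,F_j)=\sum_{i,l}(\la r\tilde u,\ \la\tilde F)\Big(\frac{x-x_i}r,\frac{t-t_l}\tau\Big).
\]
By the choice of $\tau$, the function $u_j$ solves \eqref{eq} with $b=1$, coefficient $a_j$ and datum $F_j$. On each block, the energy densities are $\la^p/\mu$ times those in \eqref{block}. For large $\la$,
\[
\ep^{\sigma-1}\le(\la^p/\mu)^\sigma\,m_1r^n\,m_2\tau\le4\ep^{\sigma-1}.
\]
Hence, with $H$ formed from $a_j$ and with $c$ independent of $j$,
\begin{equation}\label{blockj}
\iint H(x,|F_j|)^\sigma dz\le c\,2^{-j(\sigma-1)},\qquad\iint H(x,|\na u_j|)^\sigma dz\ge c^{-1}.
\end{equation}
Furthermore,
\[
\|a_j\|_{C^\alpha}\le c(\ep)\la^{-\alpha(\theta-\vartheta)},\quad\sup_t\|u_j(t)\|_{L^s}\le c\,\la^{1-\vartheta-\beta/s},\quad\iint H(x,|\na u_j|)\,dz\le c(\ep)\la^{-p(\sigma-1)}.
\]
All three exponents of $\la$ are negative. Fix $\la=\la_j$ so large that these three quantities are at most $2^{-j}$.

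Now let $a=\sum_ja_j$, $u=\sum_ju_j$ and $F=\sum_jF_j$. Then $a\in C^\alpha$, and the series for $u$ converges in $C(\overline{I_R};L^s)\cap L^p(I_R;W_0^{1,p})$. The summands have disjoint supports in space, so $h\in L^1$ and the fluxes add up in $L^1$. Thus $u$ solves the Dirichlet problem in $C_R$. By \eqref{blockj}, $f\in L^\sigma(C_R)$ and $h\notin L^\sigma(C_{R/2})$. This proves (i).

\subsection{Non-density of smooth functions}
Let $q>p+\alpha\max\{1,\frac{p-1}{n-1}\}$. By \cite[Theorem 34]{BDS}, there is $0\le a\in C^\alpha(\overline{D_R})$ such that $C_0^\infty(D_R)$ is not dense in the reflexive Banach space
\[
V=\{v\in W_0^{1,p}(D_R):\ a|\na v|^q\in L^1(D_R)\}.
\]
Let $\mathcal L\in V^*$ be non-zero and vanish on $C_0^\infty(D_R)$. Define
\[
\mathcal J(v)=\int_{D_R}\Big(\frac1p|\na v|^p+\frac aq|\na v|^q\Big)dx-\mathcal L(v)\quad\text{for }v\in V,
\]
and $\mathcal J=+\infty$ on $L^2(D_R)\setminus V$. This functional is convex and coercive on $V$, hence lower semicontinuous on $L^2(D_R)$. By \cite[Chapter III]{Brezis}, there is $u\in W^{1,2}(I_R;L^2(D_R))$ with $u(-R^2)=0$, $-u_t\in\pa\mathcal J(u)$ a.e., and $\mathcal J(u(t))\le0$. In particular, $u(t)$ is bounded in $V$. Variations in directions from $C_0^\infty(D_R)$ show that $u$ solves the Dirichlet problem with $F=0$. Since $\mathcal L\ne0$, the origin does not minimize $\mathcal J$, and so $u\not\equiv0$.

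If $\na u$ were in $L^q(C_R)$, then $u(t)\in W_0^{1,q}(D_R)$ and hence $\mathcal L(u(t))=0$ for a.e.\ $t$. The inequality $\mathcal J(u(t))\le0$ would then force $u\equiv0$. This contradiction proves (ii). \qed

\end{document}
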